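\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\Kl}{{\rm Kl}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sw}{{\rm Sw}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Ql}{\overline{\bf Q}_l}
\newcommand{\LL}{{\cal L}}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\stmt}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\title{Cyclic Symmetry and $L$-Functions for\\ Symmetric Products of Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\bigskip

Fu and Wan determined the Kloosterman sheaf of rank prime to $p$ as a representation of the decomposition group at $\infty$. From this they obtained the degrees of the $L$-functions of its symmetric products and their bad factors at $\infty$. We give a short proof of these results. The wild part of the local monodromy is read off from the fixed points of the cyclic permutation of the variables. We use no Hasse--Davenport relation, no stationary phase and no global monodromy theorem.

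\head{0. Introduction}

Let ${\bf F}_q$ be a finite field of characteristic $p$, with algebraic closure ${\bf F}$. Choose a prime $l\ne p$ and a nontrivial character $\psi:{\bf F}_q\to\Ql^\ast$. Throughout, $n\ge2$ is an integer prime to $p$, and $\zeta\in{\bf F}$ is a primitive $n$-th root of unity. Up to the sign $(-1)^{n-1}$, the sums
$$\Kl_n({\bf F}_{q^m},t)=\sum_{x_1\cdots x_n=t,\ x_i\in{\bf F}_{q^m}}
\psi\bigl(\Tr_{{\bf F}_{q^m}/{\bf F}_q}(x_1+\cdots+x_n)\bigr)\qquad(t\in{\bf F}_{q^m}^\ast)$$
are the Frobenius traces of Deligne's Kloosterman sheaf $\Kl_n$ on $\Gm$. For $k\ge1$, put
$$L(\Gm,\Sym^k\Kl_n,T)=\prod_{t\in|\Gm|}\det(1-F_tT^{\deg t},\Sym^k\Kl_n)^{-1},$$
where $F_t$ is the geometric Frobenius at $t$. This is a rational function. Its degree means the degree of the numerator minus that of the denominator.

Robba [R] studied these functions for $n=2$ by $p$-adic methods. In [FW1], Fu and Wan described $\Kl_n$ as a representation of the decomposition group at $\infty$ (Theorem 1.1 below), and proved the following two theorems.

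\stmt{Theorem 0.1.} Let $S_k$ be the set of $j=(j_0,\ldots,j_{n-1})\in{\bf Z}_{\ge0}^n$ such that $\sum j_i=k$ and $\sum j_i\zeta^i=0$ in ${\bf F}$, and let $d_k(n,p)=\#S_k$. Then
$$\deg L(\Gm,\Sym^k\Kl_n,T)=\frac1n\left(\binom{k+n-1}{n-1}-d_k(n,p)\right).$$

\stmt{Theorem 0.2.} Let $q=p$ be odd. Then $L(\Gm,\Sym^k\Kl_2,T)$ is a polynomial, of degree $\frac k2-[\frac k{2p}]$ for even $k$ and $\frac{k+1}2-[\frac k{2p}+\frac12]$ for odd $k$. It equals $P_k(T)M_k(T)$, where $P_k=1-T$ for odd $k$, and
$$P_k=(1-T)\bigl(1-p^{k/2}T\bigr)^{m_k-n_k}\bigl(1-(-1)^{\frac{p-1}2}p^{k/2}T\bigr)^{n_k}$$
for even $k$. Here $n_k=[\frac k{4p}+\frac12]$, and $m_k$ is $[\frac k{2p}]+1$ if $4\mid k$ and $[\frac k{2p}]$ otherwise. The factor $M_k$ is a polynomial, and
$$M_k(T)=cT^{\deg M_k}M_k\left(\frac1{p^{k+1}T}\right)$$
for some constant $c\ne0$.

\bigskip
The main difficulty is to find the action of the wild inertia group at $\infty$. Fu and Wan take it from Katz ([K] 10.1 and 5.6.2). Katz proves that this action is unchanged when multiplicative characters are inserted in the sum, and then evaluates one twisted sum by the Hasse--Davenport relation. A second route uses Laumon's stationary phase principle and local Fourier transformations; see [F] for the geometric statement when $p>n$, and [FW2], \S2, for the arithmetic one when $n=2$. Recent papers such as [GLT] still quote Katz's result, and [G] treats the different case $p\mid n$.

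Our proof rests on one observation. The cyclic permutation of $x_1,\ldots,x_n$ acts on $\Kl_n$ by a scalar, because $\Kl_n$ is irreducible. Its trace on the cohomology of a twist of $\Kl_n$ is therefore the Euler characteristic, up to a root of unity. By the fixed point formula of Deligne and Lusztig, this trace can be computed on the locus $x_1=\cdots=x_n$. That locus is a curve, and the calculation is immediate. It gives a single Swan conductor, which determines the whole wild action.

There is a second simplification. To determine the Frobenius action for odd $n$, [FW1] treats $p=2$ separately, and for odd $p$ uses Katz's global monodromy theorem, the weights in the cohomology of $\Sym^k\Kl_n$, and the integrality of its $L$-function. We replace all of this by the substitution $x_i\mapsto-x_i$, which works for every $n$ and $p$.

\stmt{Remarks.} The theorems are those of [FW1], and only the proof is claimed as new. Permutations of the variables already appear in [D1], \S7, but I have not seen their fixed points used to compute the local monodromy. Detecting a character through a drop in the Swan conductor is a standard device, and the general shape of a representation of Swan conductor $1$ is in [K] 1.14. The use of the determinant in Lemma 1.5, and of a duality pairing for even $n$, comes from [FW1]. The monomial calculations in \S\S2--4 are shortened forms of theirs. No result of [FW1] is assumed.

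\bigskip
In \S1 we determine the local monodromy at $\infty$, and in \S2 the bad factor there. Theorem 0.1 is proved in \S3, using \S1 only up to Lemma 1.4. Theorem 0.2 is proved in \S4.

\head{1. The Monodromy at $\infty$}

We write $\LL_\psi(f)$ for the Artin--Schreier sheaf of a function $f$, and $[n]$ for the map $y\mapsto t=y^n$ of $\Gm$. Cohomology is taken over ${\bf F}$, and $\chi_c$ is the Euler characteristic with compact supports.

Let $\pi:\Gm^n\to\Gm$ be the product map. By definition, $\Kl_n=R^{n-1}\pi_!\LL_\psi(x_1+\cdots+x_n)$. We use its basic properties ([D1] 7.4 and 7.8; [K] 4.1.1 and 7.4.3):

\begin{itemize}
\item[(A)] The other $R^i\pi_!$ vanish. The sheaf $\Kl_n$ is lisse of rank $n$ and pure of weight $n-1$. It is tame at $0$, and totally wild at $\infty$ with Swan conductor $1$.
\item[(B)] The inertia group at $0$ acts unipotently with one Jordan block, and Frobenius acts trivially on its invariants. Moreover $\det\Kl_n\cong\Ql(n(1-n)/2)$.
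\end{itemize}

\noindent
Every constituent of $\Kl_n$ under the inertia group at $\infty$ is wild, so contributes at least $1$ to the Swan conductor. Hence there is only one constituent, and $\Kl_n$ is geometrically irreducible. We also use three general facts.

\begin{itemize}
\item[(C)] ([K] Chapter 1.) The Swan conductor $\Sw$ of a representation of an inertia group is the sum of its breaks, and is an integer. The vectors fixed by the ramification group of upper index $1$ form the part with breaks $<1$. Pulling back by $[n]$ multiplies $\Sw_\infty$ by $n$.
\item[(D)] (Grothendieck--Ogg--Shafarevich.) If ${\cal E}$ is lisse on $\Gm$ and tame at $0$, then $\chi_c(\Gm,{\cal E})=-\Sw_\infty({\cal E})$.
\item[(E)] ([DL] Theorem 3.2.) Let $Y$ be separated of finite type over ${\bf F}$. Let $s$ and $u$ be commuting automorphisms of $Y$ of finite order, that of $s$ prime to $p$ and that of $u$ a power of $p$. Then the alternating traces satisfy
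$$\Tr(su,H_c^\ast(Y,\Ql))=\Tr(u,H_c^\ast(Y^s,\Ql)).$$
\end{itemize}

Assume for the rest of this section that $n\mid q-1$. Let $D\supset I\supset P$ be the Galois group of ${\bf F}_q((1/t))$, its inertia group and its wild inertia group. Let $D'\supset I'\supset P$ be the corresponding groups for ${\bf F}_q((1/y))$, where $y^n=t$. Then $D/D'\cong\mu_n$, and the functors $[n]^\ast$ and $[n]_\ast$ are restriction and induction between $D$ and $D'$. Let $V$ be the representation of $D$ given by $\Kl_n$.

Let $\chi$ be the trivial character of ${\bf F}_q^\ast$ if $n$ is odd, and the quadratic character if $n$ is even. We need three kinds of characters of $D'$.

\begin{itemize}
\item For $b\in{\bf F}_q$, let $\lambda_b$ be the character given by $\LL_\psi(by)$. We have $\lambda_b\lambda_c=\lambda_{b+c}$, and $\lambda_b$ has break $1$ if $b\neq0$.
\item Let $\kappa$ be the tame character given by the Kummer sheaf $\LL_\chi$. It is trivial for odd $n$, and is ramified of order $2$ for even $n$.
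\item For an $l$-adic unit $\alpha$, let $u_\alpha$ be the unramified character sending the geometric Frobenius to $\alpha$.
\end{itemize}

\noindent
Pulling back by $y\mapsto cy$, for $c\in{\bf F}_q^\ast$, has the effect
$$\lambda_b\mapsto\lambda_{bc},\qquad \kappa\mapsto\kappa u_{\chi(c)},\qquad u_\alpha\mapsto u_\alpha.\eqno(1)$$
Conjugation by $D/D'$ acts through these substitutions with $c\in\mu_n$.

\stmt{Theorem 1.1.} If $n\mid q-1$, then
$$V\cong{\rm Ind}_{D'}^D(\lambda_n\kappa u_\alpha),$$
where $\alpha=q^{(n-1)/2}$ if $n$ is odd, and $\alpha^2=\chi(-1)q^{n-1}$ if $n$ is even.

\stmt{Remark.} This is Theorem 1.1 of [FW1]. There the right side is written $[n]_\ast(\LL_{\psi_n}\otimes\LL_\chi)\otimes\LL_\theta\otimes\Ql(\frac{1-n}2)$, so that $\theta$ sends Frobenius to $\alpha q^{(1-n)/2}$. For even $n$, the value they give for $\theta^2$ at Frobenius is $(\zeta^{(q-1)/2})^{n/2}=(-1)^{(q-1)/2}=\chi(-1)$. Like theirs, the statement leaves the sign of $\alpha$ open when $n$ is even.

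\stmt{Lemma 1.2.} Let $X$ be separated of finite type over ${\bf F}$, let $\sigma$ be an automorphism of $X$ of order prime to $p$, and let $f$ be a $\sigma$-invariant function on $X$. Then
$$\Tr\bigl(\sigma,H_c^\ast(X,\LL_\psi(f))\bigr)=\chi_c(X^\sigma,\LL_\psi(f)).$$

\stmt{Proof.} Let $Y\to X$ be the covering $z^q-z=f$, and let $\sigma$ act on $Y$ by fixing $z$. Then $\sigma$ commutes with the translations $z\mapsto z+a$ $(a\in{\bf F}_q)$, and $Y^\sigma$ is the inverse image of $X^\sigma$. By (E),
$$\Tr(\sigma a,H_c^\ast(Y,\Ql))=\Tr(a,H_c^\ast(Y^\sigma,\Ql))\qquad(a\in{\bf F}_q).$$
Averaging against the character of ${\bf F}_q$ that cuts out $\LL_\psi(f)$ gives the lemma.

\stmt{Lemma 1.3.} The sheaf ${\cal E}=[n]^\ast\Kl_n\otimes\LL_\psi(-ny)$ has Swan conductor $n-1$ at $\infty$.

\stmt{Proof.} Let $\sigma$ permute $x_1,\ldots,x_n$ cyclically. It preserves their sum and their product, so it induces an automorphism of $\Kl_n$. By Schur's lemma this is a scalar $\varepsilon$, and $\varepsilon^n=1$. Put
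$$X=\{(x,y)\in\Gm^n\times\Gm\mid x_1\cdots x_n=y^n\},\qquad f=x_1+\cdots+x_n-ny.$$
By (A), proper base change and the projection formula, the direct image with compact supports of $\LL_\psi(f)$ under $(x,y)\mapsto y$ is ${\cal E}$, placed in degree $n-1$. Hence
$$H_c^{i+n-1}(X,\LL_\psi(f))=H_c^i(\Gm,{\cal E}),$$
and $\sigma$ acts on these spaces by $\varepsilon$. By (D), the alternating trace of $\sigma$ on $H_c^\ast(X,\LL_\psi(f))$ is $(-1)^n\varepsilon\,\Sw_\infty({\cal E})$.

The fixed locus $X^\sigma$ is the disjoint union of the $n$ curves
$$x_1=\cdots=x_n=\mu y\qquad(\mu\in\mu_n).$$
Each is a copy of $\Gm$, on which $f=n(\mu-1)y$. By (D), it contributes $0$ to $\chi_c(X^\sigma,\LL_\psi(f))$ if $\mu=1$, and $-1$ otherwise. Lemma 1.2 now gives
$$(-1)^n\varepsilon\,\Sw_\infty({\cal E})=-(n-1).$$
Since $\Sw_\infty({\cal E})$ is a non-negative integer and $\varepsilon$ is a root of unity, $\Sw_\infty({\cal E})=n-1$.

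\stmt{Lemma 1.4.} The space $V$ is a direct sum of lines $V_\mu$ $(\mu\in\mu_n)$, permuted simply transitively by $D/D'$, and $P$ acts on $V_\mu$ by $\lambda_{n\mu}$. In particular $V\cong{\rm Ind}_{D'}^D(\lambda_n\phi)$ for a tame character $\phi$ of $D'$.

\stmt{Proof.} Let $\Gamma\subset I'$ be the ramification group of upper index $1$ for the field ${\bf F}_q((1/y))$. It is normal in $D$, since $D$ acts on this local field by automorphisms. Define $V_\mu$ as the subspace of $V$ on which $\Gamma$ acts by $\lambda_{n\mu}$. These $n$ characters of $\Gamma$ are distinct, because $\lambda_b$ has break $1$ for $b\ne0$. So the sum of the $V_\mu$ is direct. Each $V_\mu$ is stable under $D'$, and by (1) the group $D/D'$ permutes them as $\mu_n$ permutes itself.

By Lemma 1.3, $V\otimes\lambda_n^{-1}$ has dimension $n$ and Swan conductor $n-1$. It therefore has a break $<1$, which by (C) means that $V_1\ne0$. Then all $n$ spaces $V_\mu$ are nonzero, so they are lines spanning $V$, and $V$ is induced from $V_1$.

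Write $\lambda_n\phi$ for the character of $D'$ on $V_1$. As $\phi$ is trivial on $\Gamma$, its break is $<1$. This break is an integer, so $\phi$ is tame. The action of $P$ on the other lines follows from (1).

\stmt{Lemma 1.5.} We have $\phi=\kappa u_\alpha$, with $\alpha$ as in Theorem 1.1.

\stmt{Proof.} Choose $g\in I$ whose image topologically generates $I/P$. Replacing $g$ by its prime-to-$p$ part, we may assume that its profinite order is prime to $p$. Then $g^n$ topologically generates $I'/P$, and $\lambda_n(g^n)=1$ because $\lambda_n^p=1$. Since $g$ permutes the lines $V_\mu$ cyclically,
$$\det(g,V)=(-1)^{n-1}\phi(g^n).$$
The left side is $1$ by (B). Thus $\phi(g^n)=(-1)^{n-1}=\kappa(g^n)$, so $\phi=\kappa u_\alpha$ for some $\alpha$. By (1),
$$D'\ \hbox{ acts on }\ V_\mu\ \hbox{ by }\ \lambda_{n\mu}\,\kappa\,u_{\chi(\mu)\alpha}.\eqno(2)$$

The substitution $x_i\mapsto-x_i$ shows that the complex conjugate of $\Kl_n({\bf F}_{q^m},t)$ is $\Kl_n({\bf F}_{q^m},(-1)^nt)$. By purity, the two sides of
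$$\Kl_n^\vee(1-n)\cong[t\mapsto(-1)^nt]^\ast\Kl_n\eqno(3)$$
therefore have the same Frobenius traces. Both are irreducible, so the isomorphism (3) holds by Chebotarev's theorem (see also [K] 4.1.4). Restricted to $D'$, it says that $V^\vee\otimes u_{q^{n-1}}$ is the pull-back of $V$ by $y\mapsto-y$. On each side there is exactly one line on which $P$ acts by $\lambda_{-n}$, namely the one coming from $V_1$. Comparing these lines gives
$$\lambda_{-n}\,\kappa\,u_{q^{n-1}/\alpha}=\lambda_{-n}\,\kappa\,u_{\chi(-1)\alpha}.$$
Hence $\alpha^2=\chi(-1)q^{n-1}$ for every $n$.

Now let $n$ be odd, so that $\chi$ and $\kappa$ are trivial. The elements of $\mu_n$ have sum $0$, so (2) shows that $\det V=u_{\alpha^n}$ on $D'$. By (B), $\alpha^n=q^{n(n-1)/2}$. Therefore
$$\alpha=\alpha^n(\alpha^2)^{-(n-1)/2}=q^{(n-1)/2}.$$
This proves the lemma, and with Lemma 1.4 it proves Theorem 1.1.

\head{2. The bad factor at $\infty$}

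We continue to assume $n\mid q-1$. The shift $\tau(j)=(j_{n-1},j_0,\ldots,j_{n-2})$ acts on $S_k$. If $O$ is the orbit of $j$ and $r=\#O$, then $j$ has period $r$, so any $r$ consecutive entries of $j$ have sum $kr/n$. Call $O$ {\it admissible} if $(n-1)kr/n$ is even. For odd $n$ every orbit is admissible, and for even $n$ and odd $k$ none is. Put $w(j)=\sum ij_i$. Then $w(\tau j)\equiv w(j)+k\pmod n$, so the following sign is well defined for an admissible orbit $O$ containing $j$:
$$\epsilon_O=\begin{cases}1&\hbox{if $n$ is odd},\\ \chi(\zeta)^{w(j)+nk/4}&\hbox{if $n$ is even}.\end{cases}$$

\stmt{Theorem 2.1.} If $n\mid q-1$, then
$$\det\bigl(1-F_\infty T,(\Sym^kV)^I\bigr)=\prod_{O\ {\rm admissible}}\bigl(1-\epsilon_O\,q^{k(n-1)/2}T\bigr).$$

\stmt{Proof.} Choose $g$ as in Lemma 1.5, and such that $gV_1=V_\zeta$. Take $0\ne e_0\in V_1$ and put $e_i=g^ie_0\in V_{\zeta^i}$ for $0\le i<n$. Then $ge_{n-1}=(-1)^{n-1}e_0$. By (2), $D'$ acts on the monomial $e^j=\prod e_i^{j_i}$ of degree $k$ by
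$$\lambda_{n\sum j_i\zeta^i}\;\kappa^k\;u_{\chi(\zeta)^{w(j)}\alpha^k}.\eqno(4)$$
Thus the $e^j$ with $j\in S_k$ form a basis of $(\Sym^kV)^P$. We have $ge^j=(-1)^{(n-1)j_{n-1}}e^{\tau j}$. So $g$ permutes the monomials of an orbit of size $r$ cyclically up to sign, and $g^r$ acts on them by $(-1)^{(n-1)kr/n}$. Their span therefore contains exactly one line fixed by $g$ if the orbit is admissible, and no nonzero fixed vector otherwise. As $P$ and $g$ topologically generate $I$, these lines span $(\Sym^kV)^I$.

If $O$ is admissible, then $\kappa^k=1$. By (4), a Frobenius element in $D'$ acts on the line of $O$ by $\chi(\zeta)^{w(j)}\alpha^k$. This equals $\epsilon_Oq^{k(n-1)/2}$ by Theorem 1.1, since $\chi(-1)=\chi(\zeta)^{n/2}$ for even $n$.

\stmt{Remark.} This is Theorem 2.5 of [FW1], with its cases combined. For even $n$ and $k$, their vector $v_j$ is $\sum_{i<n}g^ie^j$, which is nonzero exactly for admissible orbits, and $\chi(\zeta)=1$ exactly when $2n\mid q-1$.

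\head{3. The degree formula}

\noindent{\bf Proof of Theorem 0.1.} By Grothendieck's trace formula and (D), the degree is
$$-\chi_c(\Gm,\Sym^k\Kl_n)=\Sw_\infty(\Sym^k\Kl_n).$$
This number is unchanged by finite extension of ${\bf F}_q$, so we may assume $n\mid q-1$. By Lemma 1.4, the restriction of $\Sym^kV$ to $P$ is the sum of the $\binom{k+n-1}{n-1}$ characters $\lambda_{n\sum j_i\zeta^i}$ with $j_i\ge0$ and $\sum j_i=k$. Those with $j\in S_k$ are trivial, and the others have break $1$. Hence
$$\Sw_\infty([n]^\ast\Sym^k\Kl_n)=\binom{k+n-1}{n-1}-d_k(n,p).$$
By (C), dividing by $n$ gives the theorem.

\head{4. The case $n=2$}

Let $n=2$ and let $q=p$ be odd, so that $\zeta=-1$. Write ${\cal F}=\Sym^k\Kl_2$, and let $\iota:\Gm\to{\bf P}^1$ be the inclusion.

\stmt{Proof of Theorem 0.2.} The elements of $S_k$ correspond to the integers $h=(j_0-j_1)/p$ with $|h|\le k/p$ and $h\equiv k\pmod2$. There are $2[\frac k{2p}]+1$ of these for even $k$, and $2[\frac k{2p}+\frac12]$ for odd $k$. Theorem 0.1 then gives the degree.

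By Theorem 2.1, the factor at $\infty$ is $1$ for odd $k$. For even $k$, the orbits are represented by
$$j=\Bigl(\frac k2+mp,\ \frac k2-mp\Bigr),\qquad 0\le m\le\Bigl[\frac k{2p}\Bigr].$$
Those with $m>0$ are admissible, and the one with $m=0$ is admissible exactly when $4\mid k$. So there are $m_k$ admissible orbits. Their signs are $\epsilon_O=\chi(-1)^{k-mp}=\chi(-1)^m$, and $m$ is odd for $n_k$ of them.

At $0$, the $k$-th symmetric power of a unipotent Jordan block of size $2$ is a single Jordan block. Its invariants are spanned by the $k$-th power of an invariant vector of $\Kl_2$, so by (B) the factor at $0$ is $1-T$. The product of the two local factors is thus $P_k$, and
$$L(\Gm,{\cal F},T)=P_k(T)M_k(T)\qquad\hbox{with}\qquad M_k(T)=L({\bf P}^1,\iota_\ast{\cal F},T).$$

The space $H^0({\bf P}^1,\iota_\ast{\cal F})$ embeds, compatibly with Frobenius, into the inertia invariants at $0$ and into those at $\infty$. The Frobenius eigenvalue is $1$ on the former, and the eigenvalues on the latter are $\pm p^{k/2}$. Hence $H^0=0$.

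By (3), ${\cal F}^\vee\cong{\cal F}(k)$. Poincar\'e duality for $\iota_\ast$ ([D2] 2.12) therefore gives perfect pairings
$$H^i({\bf P}^1,\iota_\ast{\cal F})\times H^{2-i}({\bf P}^1,\iota_\ast{\cal F})\to\Ql(-k-1).$$
So $H^2=0$, and $M_k(T)=\det(1-FT,H^1({\bf P}^1,\iota_\ast{\cal F}))$ is a polynomial. Its reciprocal roots $\beta$ are permuted by $\beta\mapsto p^{k+1}/\beta$. This is the functional equation, with $c=\prod(-\beta)$.

\bigskip\bigskip
\noindent{\bf References}

\bigskip\noindent
[D1] P. Deligne, {\it Applications de la formule des traces aux sommes trigonom\'etriques}, in Cohomologie \'Etale (SGA $4\frac12$), Lecture Notes in Math. 569, Springer-Verlag 1977, 168--232.

\medskip\noindent
[D2] P. Deligne, {\it La conjecture de Weil I}, Publ. Math. IHES 43 (1974), 273--307.

\medskip\noindent
[DL] P. Deligne and G. Lusztig, {\it Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976), 103--161.

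\medskip\noindent
[F] L. Fu, {\it Calculation of $\ell$-adic local Fourier transformations}, arXiv:math/0702436.

\medskip\noindent
[FW1] L. Fu and D. Wan, {\it $L$-functions for symmetric products of Kloosterman sums}, J. Reine Angew. Math. 589 (2005), 79--103; arXiv:math/0409372.

\medskip\noindent
[FW2] L. Fu and D. Wan, {\it Functional equations of $L$-functions for symmetric products of the Kloosterman sheaf}, arXiv:0812.4994.

\medskip\noindent
[G] Y. Gao, {\it Local monodromy of Kloosterman sheaves, $L$-functions and orthogonal simple wild parameters}, arXiv:2612.05385.

\medskip\noindent
[GLT] X. Guo, C. Lin and C. Tang, {\it Matrix Kloosterman sums and product-trace estimates for semisimple algebras}, arXiv:2607.23275.

\medskip\noindent
[K] N. Katz, {\it Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Studies 116, Princeton University Press 1988.

\medskip\noindent
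[R] P. Robba, {\it Symmetric powers of the $p$-adic Bessel equation}, J. Reine Angew. Math. 366 (1986), 194--220.

\end{document}
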